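\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}
\title[The best accuracy of local post-processing]{The best accuracy of local post-processing for eigenvalues by conforming and nonconforming elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
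On uniform and nearly uniform meshes, local gradient recovery is superconvergent and gives asymptotically exact a posteriori error estimators of eigenvalues. This paper proves that no stable local method can do the same on general meshes, and determines the best accuracy that such a method can reach. For the Crouzeix--Raviart element, the enriched Crouzeix--Raviart element and the conforming linear element, every Lipschitz stable recovery operator which reads $L$ layers of elements has a relative error of order at least $L^{-1}$, however small the mesh size is. Every such estimator, linear or not, has a relative error of order at least $L^{-2}$. This happens already for the first eigenfunction of a rectangle, on meshes obtained from a uniform mesh by one bisection step. Both orders are optimal. They are attained on arbitrary shape-regular meshes of convex polytopes in any dimension, and the orders $L^{-s}$ and $L^{-2s}$ are attained on Lipschitz polytopes with regularity index $s$. Finally, a sampling algorithm computes the eigenvalue error to any prescribed relative accuracy by one pass through the mesh and an additional amount of work which is independent of the mesh.
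\end{abstract}

\maketitle

\section{Introduction}

Lowest order finite elements approximate eigenvalues with an error of order $h^2$ in general. A cheap way to do better is to estimate this error from the computed eigenfunction and to add the estimate to the discrete eigenvalue. The correction raises the order only if the estimator is asymptotically exact.

The usual source of such estimators is local gradient recovery \cite{ZZ}. For the conforming linear element, recovery is superconvergent if most pairs of adjacent triangles are close to parallelograms \cite{BX1,WZ}, and this was applied to eigenvalues in \cite{NZZ}. For the Raviart--Thomas (RT) element, see \cite{Br,Li18,HM1}. Hu and Ma \cite{HM1} treated the Crouzeix--Raviart (CR) element and the enriched Crouzeix--Raviart (ECR) element. On uniform triangulations and for eigenfunctions in $H^{7/2}$, they constructed local estimators $F_h$ with $\lambda-\lambda_h-F_h=O(h^3|\ln h|^{1/2})$; see also \cite{HM2,HM3}.

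Much less is known when the mesh has no such structure. Particular estimators fail to be asymptotically exact on particular meshes \cite{DMR}, and the defect of many estimators on periodic meshes was measured in \cite{BSU}. For smooth solutions on unstructured quasi-uniform meshes, asymptotic exactness has been obtained by giving up locality. In \cite{HSWW} one averages over patches much larger than the elements, and in \cite{BX2} a global projection is followed by smoothing steps. A basic question is left open. Can some local estimator, possibly nonlinear and tuned to the shape of each patch, be asymptotically exact on all shape-regular meshes? If not, how accurate can it be? A recent impossibility theorem of Li \cite{Li26} also covers all estimators of finite range, but it concerns robustness with respect to jumps of the coefficient.

In this paper both questions are answered. Suppose that a recovered gradient $G_h$, or an estimator $F_h$, is computed from $L$ layers of elements and is stable with a constant $\Lambda$, in the sense of Definitions \ref{def:rec} and \ref{def:est}. Theorems \ref{th:rec} and \ref{th:est} give a rectangle and a sequence of quasi-uniform meshes for which the first eigenpair satisfies, respectively,
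\begin{equation}\label{intro:low}
\limsup_{h\to0}\frac{\|\nabla u-G_h\|}{\|\nabla_h(u-u_h)\|}\ge \frac{c}{L+\Lambda},\qquad
\limsup_{h\to0}\frac{|\lambda-\lambda_h-F_h|}{\|\nabla_h(u-u_h)\|^2}\ge \frac{e^{-C(1+\Lambda)}}{L^2}.
\end{equation}
This holds for the CR element, the ECR element and the conforming linear element. The meshes are of the kind produced by newest vertex bisection. Hence the restrictions on the mesh in the results quoted above cannot be removed by a better choice of the local formula.

The reason is a long-range interaction. If the squares of a uniform mesh are refined in a checkerboard pattern, each corner of the checkerboard acts on the discrete solution as a point charge. The logarithmic interaction of these charges is a part of the eigenvalue error. A local estimator does see their field, because it is contained in $u_h$. However, an estimator which is accurate on the two uniform meshes must mistake this field for a part of the eigenfunction, and then it counts the interaction twice. The use of periodic meshes and quadratic model solutions comes from \cite{BSU}. What is new is the comparison of two patterns whose edges and corners occur equally often, which eliminates the unknown estimator.

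The orders in \eqref{intro:low} are sharp. On every shape-regular mesh of a Lipschitz polytope in $\R^d$, and for eigenvalues of any multiplicity, Theorem \ref{th:up} gives computable $G_h$ and $F_h$ with
\begin{equation}\label{intro:up}
\begin{aligned}
\|\nabla u-G_h\|&\lesssim (L^{-s}+h^s)\|\nabla_h(u-u_h)\|,\\
|\lambda-\lambda_h-F_h|&\lesssim (L^{-2s}+h^{2s})\|\nabla_h(u-u_h)\|^2 .
\end{aligned}
\end{equation}
Here $s$ is the regularity index of the domain, which is $1$ in the convex case. The contribution of an element $K$ uses only data within the distance $CLh_K$. There is no saturation assumption, no restriction on the grading and no assumption on the eigenfunction. The construction borrows the polynomials used for finite range decompositions of Green's functions \cite{Bau}.

Because the contributions are local, they can be sampled. Theorem \ref{th:alg} shows that the relative accuracy $\varepsilon$ costs $O(\#\cT_h)+O(\varepsilon^{-c})$ operations, where the first term does not depend on $\varepsilon$ and the second does not depend on the mesh. The lower bounds are proved in two dimensions, and sharpness is claimed only for convex domains. The exponent $c$ is large and has not been optimized.

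Section 2 fixes the notation and defines local post-processing. Section 3 expands eigenvalues and eigenfunctions on the test meshes. Section 4 proves \eqref{intro:low}, and Section 5 proves \eqref{intro:up}. Section 6 contains the sampling algorithm.

\section{Notations and Preliminaries}

\subsection{Notations}
Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz polytope and $\cT_h$ a conforming shape-regular simplicial mesh with $h_K=\operatorname{diam}K\le h\le1$. Let $\omega_K$ be the union of the elements which meet $K$. The inner product and the norm of $L^2(\Om)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and a subscript indicates a subdomain. The operators $\nabla_h$ and $\Delta_h$ act elementwise, $|v|_1=\|\nabla_hv\|$, and $\Pi^0$ is the projection onto piecewise constants. The jump over a face is $[\cdot]$. In the plane, $\curl\psi=(\partial_2\psi,-\partial_1\psi)$.

We write $A\lesssim B$ for $A\le CB$. In Sections 3 and 4 the constants in estimates on the lattice $\Z^2$ are absolute, while remainders $O(h^t)$ may depend on everything that is kept fixed as $h\to0$.

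\subsection{Second order elliptic eigenvalue problems}
The eigenpairs $(\lambda,u)\in\R\times H^1_0(\Om)$ and $(\lambda_h,u_h)\in\R\times V_h$ satisfy $\|u\|=\|u_h\|=1$ and
\[
(\nabla u,\nabla v)=\lambda(u,v)\quad\forall v\in H^1_0(\Om),\qquad (\nabla_hu_h,\nabla_hv_h)=\lambda_h(u_h,v_h)\quad\forall v_h\in V_h .
\]
The space $V_h$ is the CR space, the ECR space \cite{HHL}, or a conforming Lagrange space, called $P_1$ in the linear case. The shape functions of the CR element are $P_1(K)$, and those of the ECR element are $P_1(K)+\operatorname{span}\{|x|^2\}$. In both cases the face means are single valued and vanish on $\partial\Om$. The canonical interpolation $\Pi_h$ preserves the face means, and for the ECR element also the element means. It satisfies
\begin{equation}\label{commute}
(\nabla(w-\Pi_hw),\nabla v_h)_K=0\qquad\forall w\in H^1_0(\Om),\ v_h\in V_h .
\end{equation}

In the rest of this section and in Sections 3 and 4, $\Om=(0,a_1)\times(0,a_2)$ with positive integers $a_1,a_2$. Moreover $(\lambda,u)$ is the first eigenpair, so that $u$ is a multiple of $\sin(\pi x_1/a_1)\sin(\pi x_2/a_2)$, and the element is CR, ECR or $P_1$. Put $\iota=1$ for CR and ECR, and $\iota=-1$ for $P_1$. With the natural choice of sign,
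\begin{equation}\label{apriori}
|\lambda-\lambda_h|+\|u-u_h\|+h|u-u_h|_1=O(h^2).
\end{equation}

For $P_1$, let $\sigma_h$ be the gradient of the Ritz projection of $u$. For CR and ECR, let $\sigma_h$ be the lowest order RT field with $\operatorname{div}\sigma_h=-\lambda\Pi^0u$ which is orthogonal to all divergence free RT fields. Then $\sigma_h$ is the piecewise gradient of the ECR solution with load $\lambda\Pi^0u$ \cite{HRM}, and $\Pi^0\sigma_h$ is that of the CR solution \cite{Mar}. As functionals on $(V_h,|\cdot|_1)$, the loads $\lambda_hu_h$, $\lambda u$ and $\lambda\Pi^0u$ differ by $O(h^2)$. Therefore, as in \cite{HM1,HM2},
\begin{equation}\label{close}
\|\nabla_hu_h-\sigma_h\|=O(h^2)\quad(P_1,\ \text{ECR}),\qquad \|\nabla_hu_h-\Pi^0\sigma_h\|=O(h^2)\quad(\text{CR}).
\end{equation}

\begin{Lm}\label{lm:id}
For $P_1$ and ECR, $\iota(\lambda-\lambda_h)=\|\nabla u-\sigma_h\|^2+O(h^3)$. For CR,
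\[
\lambda-\lambda_h=\|\nabla u-\sigma_h\|^2-\|\sigma_h-\Pi^0\sigma_h\|^2+O(h^3).
\]
\end{Lm}
\begin{proof}
For $P_1$, use $\lambda_h-\lambda=|u-u_h|_1^2-\lambda\|u-u_h\|^2$. For the other two elements, \eqref{commute} gives the identity
$\lambda-\lambda_h=|u-u_h|_1^2-2\lambda_h(u-\Pi_hu,u_h)-\lambda_h\|u-u_h\|^2$ of \cite{HM1}. By \eqref{apriori},
\[
\lambda-\lambda_h=|u-u_h|_1^2-2(u-\Pi_hu,\lambda\Pi^0u)+O(h^3).
\]
For ECR the middle term vanishes, and \eqref{close} applies. For CR, put $y=\sigma_h-\Pi^0\sigma_h$. On each element, $y$ has mean zero, divergence $-\lambda\Pi^0u$ and a constant normal component on each edge. Hence $(\nabla u,y)=(\nabla_h(u-\Pi_hu),y)=(u-\Pi_hu,\lambda\Pi^0u)$. It remains to insert
$\|\nabla u-\Pi^0\sigma_h\|^2=\|\nabla u-\sigma_h\|^2+2(\nabla u,y)-\|y\|^2$.
\end{proof}

\subsection{Two-level meshes and local post-processing}
From here to the end of Section 4, $h=2^{-j}$ denotes the side of the squares $Q_x=h(x+[0,1]^2)$, $x\in\Z^2$. A \emph{pattern} is a map $\kappa:\Z^2\to\{0,1\}$ which is periodic in both coordinates. The square $Q_x$ is cut by its north-east diagonal if $\kappa(x)=0$, and by both diagonals if $\kappa(x)=1$. The resulting meshes of $\Om$ are called \emph{two-level meshes}. They consist of right isosceles triangles and arise from the uniform mesh by one bisection step. To a given two-level mesh of $\Om$ we attach the pattern obtained by even reflections in the sides of $\Om$.

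A post-processing acts on \emph{data} $\xi=(\nabla_hv_h,f)$ with $v_h\in V_h$ and $f\in L^\infty(\Om)$. It is applied to $\xi_h=(\nabla_hu_h,\lambda_hu_h)$. For a union $\omega$ of squares, the size of the residuals is measured by
\[
|\xi|_\omega=\|f\|_{L^\infty(\omega)}+\|\Delta_hv_h\|_{L^\infty(\omega)}+h^{-1}\max_e\|[\nabla_hv_h]\|_{L^\infty(e)} .
\]
Here $e$ runs over the edges interior to $\omega$ and the edges of $\omega$ on $\partial\Om$. On the latter, the jump means the tangential derivative. Fix an integer $L\ge1$, and let $\omega^+$ be $\omega$ together with $L$ surrounding layers of squares of $\Om$.

\begin{Def}\label{def:rec}
A recovered gradient $G_h=\nabla_hu_h+\Gamma(\xi_h)$ is \emph{$L$-local with constant $\Lambda$} if, for each square $Q$, the field $\Gamma(\xi)|_Q$ depends on the mesh and on $\xi$ only through their restrictions to $Q^+$, and if for each $L\times L$ array $B$ of squares
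\[
\|\Gamma(\xi)-\Gamma(\xi')\|_B\le\Lambda Lh^2|\xi-\xi'|_{B^+}.
\]
\end{Def}

\begin{Def}\label{def:est}
An estimator $F_h=\sum_Q\Phi_Q(\xi_h)$ is \emph{$L$-local with constant $\Lambda$} if the following holds for all rectangles and all two-level meshes.
\begin{enumerate}
\item[(i)] The real number $\Phi_Q(\xi)$ is determined by the restrictions of the mesh, of $\partial\Om$ and of $\xi$ to $Q^+$. It does not change if this configuration is translated by a vector of $h\Z^2$, or dilated by a power $t$ of $2$, with $(v_h,f)$ replaced by $(v_h(\cdot/t),t^{-2}f(\cdot/t))$.
\item[(ii)] $\Phi_Q(t\xi)=t^2\Phi_Q(\xi)$ for $t>0$.
\item[(iii)] For each $L\times L$ array $B$ of squares,
\[
\sum_{Q\subset B}|\Phi_Q(\xi)-\Phi_Q(\xi')|\le\Lambda L^2h^4\big(|\xi|_{B^+}+|\xi'|_{B^+}\big)|\xi-\xi'|_{B^+}.
\]
\end{enumerate}
\end{Def}

Nothing is required on other meshes, and the dependence on the shape of the patch is arbitrary. For fixed $L$ there are only finitely many shapes. Hence every linear local recovery which reproduces the gradients of affine functions satisfies Definition \ref{def:rec} for some $\Lambda$. Likewise, (iii) holds for every invariant local estimator which is a bounded quadratic form in $f$, the element residuals and the jumps. This covers the residual, averaging, patch recovery, hierarchical and equilibrated estimators in their usual quadratic forms, and the estimators of \cite{HM1}.

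\section{Asymptotic expansions on two-level meshes}

\subsection{Lattice operators}
Distances in $\Z^2$ are taken in the maximum norm, and $\langle x\rangle=1+|x|$. Let $D_1,D_2$ be the forward differences, $D=D_1D_2$, and $S=D_1^*D_1+D_2^*D_2$, where $*$ denotes the adjoint.

Two facts are quoted from \cite[Theorems 4.4.4 and 6.3.8]{LL}. First, there is a function $g$ with $Sg=-\delta_0$, $g(0)=0$ and
\begin{equation}\label{pot}
g(x)=\frac1{4\pi}\ln(x_1^2+x_2^2)+c_0+O(|x|^{-2}).
\end{equation}
Second, if $v$ is harmonic for a fixed symmetric irreducible random walk of finite range in a ball of radius $\rho$, then
\begin{equation}\label{interior}
|D_iv|\lesssim\rho^{-1}\sup|v|\quad\text{at the centre of the ball}.
\end{equation}
Together they show that the differences of $g$ of order $k\ge1$ are $O(\langle x\rangle^{-k})$.

For a multi-index $\beta$ with $|\beta|\in\{1,2\}$, let $T^\beta$ be the convolution with $-D^\beta D^*g$, and put $T=T^{(1,1)}$. The kernel of $T^\beta$ is $O(\langle x\rangle^{-2-|\beta|})$, hence summable. Its symbol is that of $D^\beta S^{-1}D^*$ and vanishes on both axes. This has three consequences.
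\begin{itemize}
\item $T^\beta w=0$ if $w$ is bounded and depends on one coordinate only.
\item $D^\beta\chi=T^\beta w$ if $\chi$ and $w$ are periodic and $S\chi=D^*w$.
\item $T$ is symmetric, with symbol $\alpha_1\alpha_2/(\alpha_1+\alpha_2)\in[0,2]$, where $\alpha_i=4\sin^2(t_i/2)$.
\end{itemize}
In particular $R_\kappa=(I-\kappa T/4)^{-1}$ exists on $\ell^2(\Z^2)$.

\begin{Lm}\label{lm:jaf}
Uniformly in $\kappa$, $|R_\kappa(x,y)|\lesssim\langle x-y\rangle^{-4}$.
\end{Lm}
\begin{proof}
This is a uniform version of Jaffard's theorem \cite{Jaf}, and we recall the argument. Let $M=\kappa T/4$, so that $M^n$ has norm at most $2^{-n}$ on $\ell^2$. Put $\|M\|_*=\sup\langle x-y\rangle^4|M(x,y)|$ and $c_n=\max(1,2^n\|M^n\|_*)$. Splitting at a distance $\rho\ge1$ shows that the absolute row and column sums of $M^n$ are $\lesssim2^{-n}(\rho+\rho^{-2}c_n)$. With $\rho=c_n^{1/3}$ and $\langle x-y\rangle^4\lesssim\langle x-z\rangle^4+\langle z-y\rangle^4$, this gives $c_{2n}\lesssim c_n^{4/3}$. Thus $\ln c_{2^k}\lesssim(4/3)^k$, and $\|M^{2^k}\|_*\to0$ uniformly in $\kappa$. Since $\|MM'\|_*\lesssim\|M\|_*\|M'\|_*$, the Neumann series converges uniformly in $\|\cdot\|_*$.
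\end{proof}

So $R_\kappa$ inverts $I-\kappa T/4$ on bounded functions as well. Define
\[
w^\kappa=R_\kappa(\kappa/4),\qquad \tau^\kappa=Tw^\kappa,\qquad Y^\kappa=(T^\beta w^\kappa)_{|\beta|=2},\qquad Z^\kappa=(T^\beta w^\kappa)_{|\beta|=1}.
\]
These functions are periodic and uniformly bounded, and $w^\kappa=\kappa(1+\tau^\kappa)/4$. Let $\chi^\kappa$ be a periodic solution of
\begin{equation}\label{cell}
S\chi^\kappa=D^*w^\kappa=\tfrac14D^*\big(\kappa(1+D\chi^\kappa)\big).
\end{equation}
Then $Z^\kappa$ and $Y^\kappa$ are the first and second differences of $\chi^\kappa$. In particular they have mean zero.

\begin{Lm}\label{lm:loc}
If $\kappa$ depends on one coordinate only, then $Y^\kappa=0$ and $Z^\kappa=0$. If $\kappa=\kappa'$ within the distance $\rho\ge1$ of $x$, then $|Y^\kappa(x)-Y^{\kappa'}(x)|\lesssim\rho^{-2}$ and $|Z^\kappa(x)-Z^{\kappa'}(x)|\lesssim\rho^{-1}$.
\end{Lm}
\begin{proof}
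In the first case $w^\kappa=\kappa/4$. In the second case
$w^\kappa-w^{\kappa'}=\frac14R_\kappa\big((\kappa-\kappa')(1+\tau^{\kappa'})\big)$, and the kernel of $T^\beta R_\kappa$ is $O(\langle x-y\rangle^{-2-|\beta|})$.
\end{proof}

\subsection{Taylor expansions of interpolation errors}
For a smooth function $v$, let $\tilde Iv$ be the continuous piecewise linear function which agrees with $v$ at the corners of the squares. At the centre of a square of type $1$, its value is chosen so that $\nabla(v-\tilde Iv)$ is orthogonal to the gradient of the hat function of that centre. With the canonical RT interpolation $\Pi^{\rm RT}$, put
\[
\bI v=\nabla\tilde Iv\quad(P_1),\qquad \bI v=\Pi^{\rm RT}\nabla v\quad(\text{ECR}),\qquad\bI v=\Pi^0\Pi^{\rm RT}\nabla v\quad(\text{CR}).
\]
Let $\nabla^\sharp=\nabla$ for $P_1$, and $\nabla^\sharp=\curl$ for CR and ECR. A lattice function is identified with the piecewise linear function whose value at each centre is the mean of the four corner values.

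For a symmetric matrix $H$, let $q_H=\frac12x^THx$ and define
\begin{align*}
P_1:&\quad \mu(H)=H_{12}+\tfrac13\tr H, &&\nu(H)=-\tfrac13H_{12}-\tfrac1{12}\tr H,\\
\text{CR, ECR}:&\quad\mu(H)=\tfrac12(H_{11}-H_{22}), &&\nu(H)=-\tfrac13\mu(H).
\end{align*}
On a unit square $Q$ of type $\kappa\in\{0,1\}$, let $\cE_\kappa(H)=\|\nabla q_H-\bI q_H\|_Q^2$ for $P_1$ and ECR. For CR, let $\cE_\kappa(H)$ be the value for ECR minus $\|(I-\Pi^0)\Pi^{\rm RT}\nabla q_H\|_Q^2$.

\begin{Lm}\label{lm:taylor}
Let $\chi$ be a lattice function and $\psi$ any continuous piecewise linear function on $Q$. Then
\begin{align}
(\nabla\chi,\nabla\psi)_Q&=\frac12\sum_{\text{sides }yz}(\chi(y)-\chi(z))(\psi(y)-\psi(z))-\frac\kappa4D\chi\,D\psi,\label{stiff}\\
(\nabla q_H-\bI q_H,\nabla^\sharp\psi)_Q&=\Big(\frac\kappa4\mu(H)+\nu(H)\Big)D\psi,\label{load}\\
\cE_1(H)-\cE_0(H)&=-\frac14\mu(H)^2+c_1(\tr H)^2,\label{ediff}
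\end{align}
where $c_1=1/72$ for CR, and $c_1=0$ otherwise.
\end{Lm}
\begin{proof}
Formula \eqref{stiff} is read off from the element stiffness matrices. Take $Q=(-\frac12,\frac12)^2$. Integration by parts gives
\[
(\nabla(x_1x_2),\nabla\psi)_Q=\tfrac16D\psi,\qquad(\nabla(x_1^2-x_2^2),\nabla\psi)_Q=0 .
\]
Moreover $\tilde I(x_1^2-x_2^2)=0$, and $(\nabla\tilde I(x_1x_2),\nabla\psi)_Q=(\frac12-\frac\kappa4)D\psi$ by \eqref{stiff}.

Let $v=x_1^2+x_2^2$. If $\kappa=0$, then $\tilde Iv$ is constant, $(\nabla v,\nabla\psi)_Q=-\frac13D\psi$ and $\|\nabla v\|_Q^2=\frac23$. If $\kappa=1$, then $\nabla(v-\tilde Iv)$ is orthogonal to every $\nabla\psi$ by symmetry, and its squared norm is $\frac29$. These formulas give \eqref{load} for $P_1$, together with
\begin{align*}
\cE_0&=\tfrac1{24}(H_{11}-H_{22})^2+\tfrac13H_{12}^2+\tfrac16H_{12}\tr H+\tfrac1{24}(\tr H)^2,\\
\cE_1&=\tfrac1{24}(H_{11}-H_{22})^2+\tfrac1{12}H_{12}^2+\tfrac1{72}(\tr H)^2 .
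\end{align*}

For the other two elements, write $\nabla q_H=\frac12(\tr H)x+\curl q^*$ with $q^*=\mu x_1x_2+\frac12H_{12}(x_2^2-x_1^2)$. The operator $\Pi^{\rm RT}$ reproduces $x$ and maps $\curl q^*$ to $\curl\tilde Iq^*$. This gives \eqref{load}, and $\cE_\kappa=\frac16H_{12}^2+(\frac13-\frac\kappa4)\mu^2$ for ECR. For CR one subtracts $\frac14(\tr H)^2\sum_{K\subset Q}\|x-\Pi^0x\|_K^2=\frac{2-\kappa}{72}(\tr H)^2$.
\end{proof}

On the mesh of the plane with $h=1$ and pattern $\kappa$, define the \emph{model data}
\[
\xi^{\kappa,H}=\big(\bI q_H+\mu(H)\nabla^\sharp\chi^\kappa,\ -\tr H\big).
\]
By \eqref{cell}, \eqref{stiff} and \eqref{load}, the first component differs from $\nabla q_H$ by a field orthogonal to $\nabla^\sharp\psi$ for all compactly supported piecewise linear continuous $\psi$. For CR and ECR it is therefore the piecewise gradient of a finite element function; for $P_1$ this is evident. So the model data are locally admissible in Definitions \ref{def:rec} and \ref{def:est}, and $|\xi^{\kappa,H}|_\omega\lesssim|H|$. For other $h$ they are rescaled so that $H$ is unchanged.

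For a traceless symmetric matrix $\delta$, let $\psi_\delta$ be a harmonic quadratic polynomial with $\nabla^\sharp\psi_\delta=\nabla q_\delta$. Let $y(\delta)\in\R^3$ be the constant vector of its second differences. The map $\delta\mapsto y(\delta)$ is a linear bijection onto the plane $\{y_{20}+y_{02}=0\}$, and $y_{11}(\delta)=\mu(\delta)$.

\begin{Lm}\label{lm:comp}
Let $\kappa=\kappa'$ on a closed rectangle $\omega$ of unit squares. Suppose that $\delta=0$, or that $\kappa'$ is constant. Then
\[
|\xi^{\kappa,H}-\xi^{\kappa',H+\mu(H)\delta}|_\omega\lesssim|\mu(H)|\max_{\omega\cap\Z^2}|Y^\kappa-Y^{\kappa'}-y(\delta)| .
\]
\end{Lm}
\begin{proof}
On $\omega$ the difference of the data is $\big(\mu(H)\nabla^\sharp(\chi^\kappa-\chi^{\kappa'}-\tilde I\psi_\delta),0\big)$. The jump of the gradient of a lattice function over an edge vanishes for affine functions. So it is a fixed linear combination of the second differences on the adjacent squares.
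\end{proof}

\subsection{Asymptotic expansions of eigenvalues and eigenfunctions}
Let $H_x$ be the Hessian of $u$ at the centre of $Q_x$, and put $\mu_x=\mu(H_x)$ and $\nu_x=\nu(H_x)$.

\begin{Th}\label{th:exp}
Uniformly over all two-level meshes of $\Om$,
\begin{equation}\label{expand}
\iota(\lambda-\lambda_h)=h^4\sum_{Q_x\subset\Om}\Big(\cE_{\kappa(x)}(H_x)-\Big(\frac{\kappa(x)}4\mu_x+\nu_x\Big)\mu_x\tau^\kappa(x)\Big)+O(h^3).
\end{equation}
Moreover there is a lattice function $\chi$ such that
\begin{equation}\label{struct}
\begin{gathered}
\|\nabla_hu_h-\bI u-h^2\nabla^\sharp(\chi(\cdot/h))\|=O(h^2),\\
D^\beta\chi(x)=\mu_x\,T^\beta w^\kappa(x)+\begin{cases}O(h)&\text{if }|\beta|=2,\\ O(h|\ln h|)&\text{if }|\beta|=1.\end{cases}
\end{gathered}
\end{equation}
\end{Th}
\begin{proof}
Consider $P_1$ and ECR first. Let $\Psi_h$ be the space of continuous piecewise linear functions, with zero boundary values for $P_1$ and without boundary conditions for ECR. Then $\sigma_h=\bI u+\nabla^\sharp\chi_h$ with $\chi_h\in\Psi_h$. For ECR this holds because $\sigma_h-\bI u$ is divergence free. In both cases $\nabla u-\sigma_h$ is orthogonal to $\nabla^\sharp\Psi_h$. Hence
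\begin{gather}
(\nabla\chi_h,\nabla\psi)=(\nabla u-\bI u,\nabla^\sharp\psi)\qquad\forall\psi\in\Psi_h,\label{chih}\\
\|\nabla u-\sigma_h\|^2=\|\nabla u-\bI u\|^2-(\nabla u-\bI u,\nabla^\sharp\chi_h).\label{energy}
\end{gather}
On $Q_x$, the field $\nabla u-\bI u$ equals $\nabla q_{H_x}-\bI q_{H_x}+O(h^2)$. Replacing it by this leading term in \eqref{chih} changes $\chi_h$ by $O(h^2)$ in $|\cdot|_1$. By \eqref{load} the new right side vanishes on the hat functions of the centres. So the new solution has the form $h^2\chi(\cdot/h)$ with a lattice function $\chi$.

For $P_1$, extend $\chi$ by odd reflections and $\mu_x,\nu_x$ by even reflections. For ECR, extend $\chi$ by even reflections and $\mu_x,\nu_x$ by odd reflections; note that here $\mu(\nabla^2u)=0$ on $\partial\Om$. In both cases the extended coefficients are bounded and have Lipschitz constants $O(h)$ on $\Z^2$. By \eqref{stiff} and \eqref{load}, the periodic function $\chi$ satisfies, on all of $\Z^2$,
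\[
S\chi=D^*w,\qquad w=\tfrac14\kappa(\mu_\bullet+D\chi)+\nu_\bullet .
\]
Since $D\chi=Tw$, it follows that $D^\beta\chi=T^\beta R_\kappa(\kappa\mu_\bullet/4+\nu_\bullet)$. Freeze $\mu_\bullet$ and $\nu_\bullet$ at the point $x$. By Lemma \ref{lm:jaf}, the error is bounded by a multiple of $\sum_y\langle y\rangle^{-2-|\beta|}\min(1,h|y|)$. Since $R_\kappa1=1$ and $T^\beta1=0$, this proves the second line of \eqref{struct}. The first line follows from \eqref{close}.

Now \eqref{expand} follows from \eqref{energy}, \eqref{load} and Lemma \ref{lm:id}. For CR, apply $\Pi^0$ to $\sigma_h$ and use $\sigma_h-\Pi^0\sigma_h=-\frac12\lambda\Pi^0u\,(x-\Pi^0x)$ in Lemma \ref{lm:id}.
\end{proof}

Let $\omega_x$ consist of $Q_x$ and a fixed number of surrounding layers. By \eqref{struct}, \eqref{apriori} and the inverse inequality,
\begin{equation}\label{data}
h^2\sum_{\omega_x\cap\partial\Om=\emptyset}|\xi_h-\xi^{\kappa,H_x}|_{\omega_x}^2=O(h^2),\qquad h^2\sum_{\omega_x\cap\partial\Om\ne\emptyset}|\xi_h|_{\omega_x}^2=O(h).
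\end{equation}
The proof of the theorem also shows that, with an absolute constant $C$,
\begin{equation}\label{norm}
|u-u_h|_1^2\le Ch^2\|\nabla^2u\|^2+O(h^3).
\end{equation}

\begin{remark}
For the unit square and $\kappa=0$, formula \eqref{expand} gives the leading errors $\pi^4h^2/18$, $\pi^4h^2/6$ and $\pi^4h^2/2$ for CR, ECR and $P_1$. For $h=1/256$ these are $8.26\times10^{-5}$, $2.48\times10^{-4}$ and $7.43\times10^{-4}$, which agree with the errors computed in \cite[Example 1]{HM1}.
\end{remark}

\section{Lower bounds for local post-processing}

\subsection{Checkerboard patterns}
Let $b$ be a multiple of $8L$ which exceeds a sufficiently large absolute constant. Let $N\ge2$ be an integer and $\ell=2Nb$. For $k\in\{1,N\}$, let $\varsigma:\Z\to\{\pm1\}$ be the $\ell$-periodic function which is $1$ on $[0,kb)$ and $-1$ on $[kb,\ell)$. Define
\[
X_k(x)=\tfrac12\big(1-\varsigma(x_1)\varsigma(x_2)\big).
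\]
The lines across which $X_k$ jumps are its \emph{interfaces}, and their crossing points are its \emph{corners}. There are four corners in a period. Let $r(x)$ be $1$ plus the distance from $x$ to the corners.

Put $\square=[0,kb)^2\cap\Z^2$, and let $\Theta$ be the indicator function of $\square+\ell\Z^2$. Then $X_k+2\Theta$ is a sum of two functions of one coordinate, so that
\begin{equation}\label{theta}
T^\beta X_k=-2T^\beta\Theta .
\end{equation}
Also $D^*1_\square$ consists of four unit masses, with alternating signs, at the corners of $[0,kb]^2$.

The \emph{blocks} are the arrays $B_n=bn+[-b/2,b/2)^2$, $n\in\Z^2$. The set $B_n^+$ is contained in $bn+[-5b/8,5b/8]^2$.

\begin{Lm}\label{lm:log}
Let $X=X_k$. Then $|Y^X(x)|\lesssim r(x)^{-2}$ and
\begin{equation}\label{log}
\sum_{\rm period}X\tau^X=\frac2\pi\ln(kb)+O(1).
\end{equation}
If $k=1$, and $N$ and $b$ exceed suitable absolute constants, then $\sum_{x\in B_{(-1,-1)}}|Z^X(x)|^2\gtrsim1$.
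\end{Lm}
\begin{proof}
Within the distance $r(x)-3$ of $x$, the pattern $X$ coincides with a pattern which depends on one coordinate only. So Lemma \ref{lm:loc} gives $|Y^X|\lesssim r^{-2}$, and for the same reason $|TX|\lesssim r^{-2}$.

We have $\tau^X=\frac14TX+\frac14T(X\tau^X)$, and $T$ is symmetric. Since the sum of $r^{-4}$ over a period is bounded, \eqref{theta} yields
\[
\sum_{\rm period}X\tau^X=\frac14\sum_{\rm period}X\,TX+O(1)=\sum_{x\in\square}T\Theta(x)+O(1).
\]
The translate $\square+\ell n$, $n\ne0$, contributes $O((kb)^4(\ell|n|)^{-4})$, and these terms sum to $O(1)$. The square $\square$ itself contributes $8g(kb,0)-4g(kb,kb)$. Now \eqref{log} follows from \eqref{pot}.

Finally let $k=1$, $|\beta|=1$ and $x\in B_{(-1,-1)}$. Then $T^\beta w^X=-\frac12T^\beta\Theta+\frac14T^\beta(X\tau^X)$. By \eqref{pot},
\[
T^\beta1_\square(x)=b^{-1}(\partial^\beta V)(x/b)+O(b^{-2}),
\]
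where $V$ is the logarithmic potential of four alternating unit charges at the corners of the unit square. The function $V$ is harmonic and not constant on $[-\frac32,-\frac12]^2$. The other translates of $\square$ contribute $O(N^{-3}b^{-1})$. Within the distance $b/8$ of $x$ we have $|\tau^X|\lesssim b^{-2}$, and the sum of $r^{-2}$ over any block is $O(\ln b)$. Therefore $|T^\beta(X\tau^X)(x)|\lesssim b^{-2}+b^{-3}\ln b$. Squaring and summing over the $b^2$ points of the block gives the last claim.
\end{proof}

\subsection{Recovered gradients}

\begin{Th}\label{th:rec}
Let $\Om=(0,2)\times(0,1)$, and let the element be CR, ECR or $P_1$. For every recovered gradient which is $L$-local with constant $\Lambda$, there is a sequence of two-level meshes such that the first eigenpair satisfies
\[
\limsup_{h\to0}\frac{\|\nabla u-G_h\|}{|u-u_h|_1}\ge\frac c{L+\Lambda},
\]
where $c>0$ is an absolute constant.
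\end{Th}
\begin{proof}
Fix $N$ as in Lemma \ref{lm:log}. We compare the mesh with pattern $X=X_1$ in $\Om$ and the mesh with pattern $0$, and mark the corresponding quantities by superscripts. Let $B$ run over the blocks $h(B_{(-1,-1)}+\ell n)$, $n\in\Z^2$, which lie in $\Om$ at a distance at least $h^{1/2}$ from $\partial\Om$. The two meshes coincide on $B^+$. Let $\mu_B$ be the value of $\mu(\nabla^2u)$ at the centre of $B$. By \eqref{struct}, \eqref{data} and Lemmas \ref{lm:loc}, \ref{lm:comp} and \ref{lm:log},
\[
\|\nabla_h(u_h^X-u_h^0)\|_B\ge ch^2|\mu_B|-\epsilon_B,\qquad|\xi_h^X-\xi_h^0|_{B^+}\le Cb^{-2}|\mu_B|+h^{-2}\epsilon_B,
\]
where $\sum_B\epsilon_B^2=o(h^2)$. Divide $B$ into $L\times L$ arrays. Definition \ref{def:rec} then gives
\[
\|\Gamma(\xi_h^X)-\Gamma(\xi_h^0)\|_B\le C\Lambda b^{-1}h^2|\mu_B|+\Lambda b\,\epsilon_B .
\]
Choose $b\lesssim L+\Lambda$ so large that $C\Lambda/b\le c/2$. Summation over $B$ yields
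\[
\liminf_{h\to0}h^{-2}\|G_h^X-G_h^0\|^2\gtrsim\ell^{-2}\int_\Om\mu(\nabla^2u)^2\,dx .
\]
The integral is positive for each of the three elements. Since $G_h^X$ and $G_h^0$ approximate the same field $\nabla u$, the triangle inequality and \eqref{norm} prove the claim for one of the two sequences.
\end{proof}

\subsection{A posteriori error estimators}
Fix an estimator which is $L$-local with constant $\Lambda$. After replacing $F_h$ by $\iota F_h$, it estimates $\iota(\lambda-\lambda_h)$. For a pattern $X$, let $\langle\cdot\rangle_{\rm per}$ be the mean over a period and define
\begin{equation}\label{dens}
\begin{aligned}
\Phi_X(H)&=\big\langle\Phi_{Q_x}(\xi^{X,H})\big\rangle_{\rm per}\qquad(h=1),\\
\cE_X(H)&=\cE_0(H)+\langle X\rangle_{\rm per}(\cE_1-\cE_0)(H)-\tfrac14\mu(H)^2\langle X\tau^X\rangle_{\rm per},\\
\cD_X(H)&=\Phi_X(H)-\cE_X(H).
\end{aligned}
\end{equation}
A translation by a period adds a constant vector to the first component of $\xi^{X,H}$. By (iii) this does not affect $\Phi_Q$, so the first mean is well defined. For the constant patterns $0$ and $1$, the notation agrees with that of Lemma \ref{lm:taylor}. The three functions are continuous and positively homogeneous of degree $2$, and $|\Phi_0(H)|\lesssim\Lambda|H|^2$.

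A \emph{test sequence} is given by a rectangle with $2\le a_2/a_1\le4$, a pattern $X$ and a finite union $U\subset\overline\Om$ of dyadic squares. Its meshes have the pattern $X$ in $U$ and the pattern $0$ outside $U$. Let
\[
\varepsilon=\sup_{\text{test sequences}}\ \limsup_{h\to0}\frac{|\iota(\lambda-\lambda_h)-F_h|}{|u-u_h|_1^2}.
\]

\begin{Lm}\label{lm:test}
There is a fixed ball $\mathcal B$ in the space of symmetric matrices, on which $|\mu|\gtrsim1$, such that for every pattern $X$
\[
\int_{\mathcal B}|\cD_X(H)-\cD_0(H)|\,dH\lesssim\varepsilon .
\]
\end{Lm}
\begin{proof}
Consider a test sequence, and let $\kappa$ be the pattern attached to its mesh of size $h$. At a distance at least $h^{1/2}$ from $\partial U\cup\partial\Om$, Lemma \ref{lm:loc} shows that $Y^\kappa=Y^X+O(h)$ in $U$ and $Y^\kappa=O(h)$ outside $U$. The other squares form a vanishing fraction of all squares. Since $\tau^X$ has mean zero, \eqref{expand} shows that $h^{-2}\iota(\lambda-\lambda_h)$ tends to $\int_U\cE_X(\nabla^2u)+\int_{\Om\setminus U}\cE_0(\nabla^2u)$. By Definition \ref{def:est}, \eqref{data} and Lemma \ref{lm:comp}, $h^{-2}F_h$ tends to the same expression with $\Phi$ in place of $\cE$. Thus \eqref{norm} gives
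\[
\Big|\int_U\cD_X(\nabla^2u)\,dx+\int_{\Om\setminus U}\cD_0(\nabla^2u)\,dx\Big|\lesssim\varepsilon\|\nabla^2u\|^2 .
\]
Subtract the case $U=\emptyset$. Then let $U$ approximate the set where $(\cD_X-\cD_0)(\nabla^2u)$ is positive, and the set where it is negative. This gives $\int_\Om|\cD_X-\cD_0|(\nabla^2u)\,dx\lesssim\varepsilon\|\nabla^2u\|^2$.

With $\alpha=a_2/a_1$ and $y_i=\pi x_i/a_i$, the Hessian $\nabla^2u$ is a positive constant times
\[
H(\alpha,y)=\begin{pmatrix}-\alpha\sin y_1\sin y_2&\cos y_1\cos y_2\\ \cos y_1\cos y_2&-\alpha^{-1}\sin y_1\sin y_2\end{pmatrix}.
\]
By homogeneity, $\int_{(0,\pi)^2}|\cD_X-\cD_0|(H(\alpha,y))\,dy\lesssim\varepsilon$ for rational $\alpha\in[2,4]$. By continuity this holds for all $\alpha\in[2,4]$. The map $(\alpha,y)\mapsto H(\alpha,y)$ is a local diffeomorphism at $(3,\pi/6,\pi/3)$, and $\mu\ne0$ at the image of this point for each element. Integration over $\alpha$ and a change of variables give the claim.
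\end{proof}

For a quantity $A(X)$, write $\jump{A}=A(X_N)-A(X_1)$. All sums below are over one period. A block $B_n$ is a \emph{bulk block}, an \emph{edge block} or a \emph{corner block} if no interface, one interface or two interfaces pass through $bn$. Its \emph{configuration} is the restriction of $X$ to $bn+[-b,b)^2$, up to translation.

For both $X_1$ and $X_N$, each of the four configurations of edge blocks occurs $2N-2$ times, and each of the two configurations of corner blocks occurs twice. In particular the two patterns have equally many bulk blocks. Let $i_n\in\{0,1\}$ be the value of $X$ on a bulk block $B_n$.

For each block, take the mean of $Y^X$ over $B_n$ and project it orthogonally onto the plane $\{y_{20}+y_{02}=0\}$. Write the result as $y(\delta_n)$. Then $\mu(\delta_n)$ is the mean of $\tau^X$ over $B_n$, and $\sum_n\delta_n=0$. Put $M_nH=H+\mu(H)\delta_n$.

\begin{Lm}\label{lm:bulk}
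On bulk blocks $|\delta_n|\lesssim b^{-2}$, and $b^2\sum_{\rm bulk}|\delta_n|^2\lesssim1$. Moreover, uniformly for $H\in\mathcal B$,
\begin{gather}
\ell^2\jump{\Phi_X(H)}=b^2\jump{\textstyle\sum_{\rm bulk}\Phi_{i_n}(M_nH)}+O(\Lambda),\label{b1}\\
b^2\jump{\textstyle\sum_{\rm bulk}\delta_n}=O(1),\qquad b^2\jump{\textstyle\sum_{\rm bulk}i_n}=\ell^2\jump{\langle X\rangle_{\rm per}},\label{b2}\\
b^2\jump{\textstyle\sum_{\rm bulk}i_n\mu(\delta_n)}=\frac2\pi\ln N+O(1).\label{b3}
\end{gather}
\end{Lm}
\begin{proof}
Let $r_n$ and $\rho_n$ be the larger and the smaller of the distances from $bn$ to the vertical and to the horizontal interfaces. Both are multiples of $b$, and each pair of values occurs at most $32$ times. Hence
\begin{equation}\label{sums}
\sum_{\rm edge}\frac{b^2}{r_n^2}\lesssim1,\qquad\sum_{\rm bulk}\frac{b^3}{r_n^2\rho_n}\lesssim\sum_{t\ge1}\frac{1+\ln t}{t^2}\lesssim1 .
\end{equation}
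Unless $B_n$ is a corner block, Lemma \ref{lm:log} gives $|Y^X|\lesssim r_n^{-2}$ on $B_n^+$. This proves the first two claims. By (iii), a change of size $t$ in the seminorm of bounded data on $B_n^+$ changes $\sum_{Q\subset B_n}\Phi_Q$ by $O(\Lambda b^2t)$. We apply this to the three kinds of blocks.

\emph{Edge blocks.} On $B_n^+$, the pattern $X$ agrees with a pattern $\kappa'$ which depends on one coordinate, and $Y^{\kappa'}=0$. By Lemma \ref{lm:comp}, $\sum_{Q\subset B_n}\Phi_Q(\xi^{X,H})$ equals a number determined by $H$ and the configuration, plus $O(\Lambda b^2r_n^{-2})$. These numbers cancel in $\jump{\cdot}$, and the errors sum to $O(\Lambda)$ by \eqref{sums}. Likewise the sum of $|Y^X|$ over all edge blocks is $O(1)$.

\emph{Corner blocks.} Pair the corner blocks of $X_N$ with those of $X_1$ which have the same configuration, and translate one onto the other. By Lemma \ref{lm:loc}, the two fields $Y^X$ differ by $O(b^{-2})$ on $B_n^+$. So the block sums of $\Phi_Q$ differ by $O(\Lambda)$, and those of $Y^X$ and of $X\tau^X$ differ by $O(1)$.

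These two observations, together with $\sum_n\delta_n=0$ and \eqref{log}, prove \eqref{b2} and \eqref{b3}.

\emph{Bulk blocks.} Within a distance $c\rho_n$ of $B_n^+$ we have $X=i_n$ and $|Y^X|\lesssim r_n^{-2}$. There, by \eqref{cell}, $\chi^X$ and the components of $Y^X$ are annihilated by $S-\frac{i_n}4D^*D$. For $i_n=0$ this is the five-point operator. For $i_n=1$ it has the weights $3$, $-\frac12$ and $-\frac14$ at the centre, at the four nearest neighbours and at the four diagonal neighbours. In both cases \eqref{interior} applies, and the first differences of $Y^X$ on $B_n^+$ are $O(r_n^{-2}\rho_n^{-1})$.

The equation $S\chi^X=\frac{i_n}4D^*\tau^X$ then shows that $Y^X_{20}+Y^X_{02}$ obeys the same bound. Consequently
\[
\max_{B_n^+}|Y^X-y(\delta_n)|\lesssim b\,r_n^{-2}\rho_n^{-1}.
\]
Lemma \ref{lm:comp} with $\kappa'=i_n$ gives
\[
\sum_{Q\subset B_n}\Phi_Q(\xi^{X,H})=b^2\Phi_{i_n}(M_nH)+O(\Lambda b^3r_n^{-2}\rho_n^{-1}).
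\]
By \eqref{sums} these errors sum to $O(\Lambda)$, and \eqref{b1} follows.
\end{proof}

\begin{Th}\label{th:est}
Let the element be CR, ECR or $P_1$. For every estimator which is $L$-local with constant $\Lambda$, there are a rectangle and a sequence of two-level meshes such that the first eigenpair satisfies
\[
\limsup_{h\to0}\frac{|\lambda-\lambda_h-F_h|}{|u-u_h|_1^2}\ge\frac{e^{-C(1+\Lambda)}}{L^2},
\]
where $C$ is an absolute constant. In particular, no such estimator is asymptotically exact on all two-level meshes.
\end{Th}
\begin{proof}
We may assume $\varepsilon<\infty$. Take $b\lesssim L$. Fix a smooth function $\varpi\ge0$ with integral $1$, supported in the ball which is concentric with $\mathcal B$ and has half its radius. As $b$ is large, the linear maps $M_n$ of the bulk blocks are close to the identity and map the support of $\varpi$ into $\mathcal B$. Write
\[
\Phi_{i_n}=\Phi_0+i_n(\cD_1-\cD_0)+i_n(\cE_1-\cE_0),
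\]
and integrate \eqref{b1} against $\varpi(H)\,dH$. We estimate the three resulting terms.

For the first term, let $M_\delta H=H+\mu(H)\delta$. Near $\delta=0$ the function
\[
\delta\longmapsto\int\varpi(H)\Phi_0(M_\delta H)\,dH=|\det M_\delta|^{-1}\int\varpi(M_\delta^{-1}H)\Phi_0(H)\,dH
\]
is smooth, with first and second derivatives $O(\Lambda)$. Expand it to first order at $0$. The constant terms cancel, because the two patterns have equally many bulk blocks. By Lemma \ref{lm:bulk}, the linear terms and the remainders contribute $O(\Lambda)$.

The second term is $O(\varepsilon\ell^2)$, by Lemma \ref{lm:test} with $X=1$ and the change of variables $H\mapsto M_nH$.

For the third term, note that $\tr M_nH=\tr H$ and $\mu(M_nH)=\mu(H)(1+\mu(\delta_n))$. By \eqref{ediff},
\[
(\cE_1-\cE_0)(M_nH)=(\cE_1-\cE_0)(H)-\tfrac12\mu(H)^2\mu(\delta_n)+O(|\delta_n|^2).
\]
Put $m_0=\int\varpi\mu^2\,dH\gtrsim1$ and $A=\ell^2\jump{\langle X\rangle_{\rm per}}\int\varpi(\cE_1-\cE_0)\,dH$. With \eqref{b2} and \eqref{b3}, the three terms add up to
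\[
\ell^2\int\varpi\jump{\Phi_X}\,dH=A-\frac{m_0}\pi\ln N+O(1+\Lambda+\varepsilon\ell^2).
\]
On the other hand, \eqref{dens} and \eqref{log} give
\[
\ell^2\int\varpi\jump{\cE_X}\,dH=A-\frac{m_0}{2\pi}\ln N+O(1).
\]
So the estimator produces twice the true logarithm. By Lemma \ref{lm:test}, the two left sides differ by $O(\varepsilon\ell^2)$. Hence
\[
\ln N\le C_0(1+\Lambda+\varepsilon N^2b^2)
\]
with an absolute constant $C_0$. Choose $N=\lceil e^{C_0(1+\Lambda)+1}\rceil$. Then $\varepsilon\ge(C_0N^2b^2)^{-1}$, and some test sequence attains half of this bound.
\end{proof}

\begin{remark}
The discrete eigenpair enters only through \eqref{apriori}, \eqref{close} and Lemma \ref{lm:id}. Therefore Theorems \ref{th:rec} and \ref{th:est} also hold for the $P_1$ and ECR solutions of the Poisson problem with load $f=\lambda u$, where $F_h$ now estimates the squared energy error.
\end{remark}

\section{A posteriori error estimators of optimal accuracy}

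Now $\Om\subset\R^d$ is any bounded Lipschitz polytope, and $\cT_h$ is any shape-regular mesh. Let $0<s\le1$ be such that
\begin{equation}\label{reg}
|\nabla v|_{H^s(\Om)}\lesssim|v|_1^{1-s}\|\Delta v\|^s\qquad\text{for all }v\in H^1_0(\Om)\text{ with }\Delta v\in L^2(\Om).
\end{equation}
This follows by interpolation from the shift estimate $\|v\|_{H^{1+s}}\lesssim\|\Delta v\|_{H^{s-1}}$. It holds with $s=1$ if $\Om$ is convex \cite{Gr}, and with every $s<1/2$ in general \cite{JK}. The constants in this section may depend on $\Om$, $s$, the shape regularity, the element and the fixed mesh $\cS_0$ below. They do not depend on $L$ or on the grading.

\subsection{Localization of the residual}
We consider functionals $\cR=\sum_{K\in\cT_h}\cR_K$ on $H^1_0(\Om)$, together with numbers $\eta_K\ge0$, such that
\begin{equation}\label{atom}
|\cR_K(w)|\lesssim\eta_K\min\Big\{\inf_{c\in\R^d}\|\nabla w-c\|_{\omega_K},\ h_K^{-1}\|w\|_{\omega_K}+h_K^{-1/2}\|w\|_{\omega_K}^{1/2}\|\nabla w\|_{\omega_K}^{1/2}\Big\}.
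\end{equation}
Define $\varphi_K\in H^1_0(\Om)$ by $(\nabla\varphi_K,\nabla w)=\cR_K(w)$ for all $w$. Put $\varphi=\sum_K\varphi_K$ and $\eta^2=\sum_K\eta_K^2$. The aim is to compute $\varphi$ and $|\varphi|_1^2$ locally.

Let $\cS_m$, $m\ge0$, be the nested uniform refinements of a fixed triangulation $\cS_0$ of $\Om$, with mesh size comparable to $2^{-m}$ \cite{Bey}. They are unrelated to $\cT_h$, and only small pieces of them are ever generated. Let $W_m\subset H^1_0(\Om)$ be the linear element space on $\cS_m$, with Ritz projection $\cP_m$. Put $\cP_{-1}=0$ and $\cQ_k=\cP_k-\cP_{k-1}$. Let $A_m$ be the stiffness matrix of $W_m$ divided by $\gamma_m=c_*2^{m(2-d)}$, where $c_*$ is fixed so that its spectrum lies in $(0,1]$.

Let $L=2^l$ with $l\ge1$, and $n=L^5$. The Fej\'er polynomial $p$ of degree $n-1$ is defined by
\[
p(\sin^2t)=\Big(\frac{\sin nt}{n\sin t}\Big)^2 .
\]
It satisfies $p(0)=1$ and $0\le p(t)\le\min(1,n^{-2}t^{-1})$ on $(0,1]$. The \emph{level} $j(K)$ of an element is given by $2^{-j-1}<h_K\le2^{-j}$. With $m=j(K)+4l$, define
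\[
\tilde\varphi_K=(I-p(A_m))\cP_m\varphi_K\in W_m .
\]
No equation has to be solved for this. The coefficient vector of $\tilde\varphi_K$ results from applying the polynomial $(1-p(t))/(\gamma_mt)$ in $A_m$ to the values of $\cR_K$ on the nodal basis. In particular, $\tilde\varphi_K$ is supported within the distance $Cn2^{-m}\lesssim Lh_K$ of $K$.

Put $\tilde\varphi=\sum_K\tilde\varphi_K$, $\hat\varphi_K=\varphi_K-\tilde\varphi_K$ and
\begin{equation}\label{akk}
a_{KK'}=\cR_K(\tilde\varphi_{K'})+\cR_{K'}(\tilde\varphi_K)-(\nabla\tilde\varphi_K,\nabla\tilde\varphi_{K'})=(\nabla\varphi_K,\nabla\varphi_{K'})-(\nabla\hat\varphi_K,\nabla\hat\varphi_{K'}).
\end{equation}
The local contributions and their sum are
\[
E_K=\sum_{j(K')=j(K)}a_{KK'}+2\sum_{0<j(K')-j(K)\le16l}a_{KK'},\qquad E=\sum_KE_K .
\]
Only elements $K'$ within the distance $CLh_K$ of $K$ contribute to $E_K$, and their number is $O(L^{17d})$.

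A superscript $j$ denotes the sum over all elements of level $j$, as in $\cR^j$, $\varphi^j$ and $\hat\varphi^j$. Let $\eta_j^2=\sum_{j(K)=j}\eta_K^2$ and $\theta=s/4$.

We say that $v$ has \emph{frequency $i$} in either of two cases. In the first case, $v$ is a combination of Dirichlet eigenfunctions with eigenvalues in $(4^{i-1},4^i]$, and we put $m=\infty$. In the second case, $v\in W_m$ is a combination of eigenvectors of $A_m$ with eigenvalues in $(4^{i-m-1},4^{i-m}]$, where $i\le m$.

\begin{Lm}\label{lm:freq}
If $v$ has frequency $i$, then for $k\ge0$ and $0\le j\le m$,
\[
|\cQ_kv|_1\lesssim2^{-2\theta|k-i|}|v|_1,\qquad|\cR^j(v)|\lesssim\eta_j\min\big(2^{-s(j-i)},2^{-(i-j)/2}\big)|v|_1 .
\]
\end{Lm}
\begin{proof}
In both cases $|v|_1$ is comparable to $2^i\|v\|$, so only $i\ge-C$ occurs. We first find $\bar v\in H^1_0(\Om)$ with
\begin{equation}\label{bar}
v=\cP_m\bar v,\qquad|\nabla\bar v|_{H^s}\lesssim2^{si}|v|_1 .
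\end{equation}
If $m=\infty$, take $\bar v=v$ and use \eqref{reg}. Otherwise, let $f_v\in W_m$ satisfy $(f_v,w)=(\nabla v,\nabla w)$ for all $w\in W_m$. Then $\|f_v\|\lesssim2^i|v|_1$. Let $\bar v$ solve $-\Delta\bar v=f_v$, so that $v=\cP_m\bar v$. With the Scott--Zhang interpolation $I_m$ onto $W_m$ \cite{SZ},
\[
|\bar v|_1^2=(f_v,\bar v-I_m\bar v)+(\nabla v,\nabla I_m\bar v)\lesssim|v|_1|\bar v|_1 .
\]
Now \eqref{reg} gives \eqref{bar}. As a consequence, $|\bar v-\cP_k\bar v|_1\lesssim2^{-s(k-i)}|v|_1$ for all $k\ge0$.

This proves the first estimate for $k>i$, since $\cQ_kv=\cQ_k\bar v$ for $k\le m$ and $\cQ_kv=0$ for $k>m$. For $k\le i$, put $w=\cQ_kv\in W_k$. Elementwise integration by parts, the trace inequality and the inverse inequality give
\[
|w|_1^2=(\nabla w,\nabla v)\lesssim|w|_1\big(2^k\|v\|+2^{k/2}\|v\|^{1/2}|v|_1^{1/2}\big)\lesssim2^{-(i-k)/2}|w|_1|v|_1 .
\]
As $2\theta\le\min(s,\frac12)$, the first estimate follows.

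The patches $\omega_K$ have bounded overlap. For $i\ge j$, the second estimate therefore follows from the second bound in \eqref{atom}. For $i<j$, the first bound in \eqref{atom} yields
\[
|\cR^j(v)|\le|\cR^j(\bar v)|+|\cR^j(v-\bar v)|\lesssim\eta_j\big(2^{-sj}|\nabla\bar v|_{H^s}+|v-\bar v|_1\big)\lesssim\eta_j2^{-s(j-i)}|v|_1 .\qedhere
\]
\end{proof}

\begin{Lm}\label{lm:local}
Under \eqref{atom},
\[
|\varphi|_1\lesssim\eta,\qquad|\varphi-\tilde\varphi|_1\lesssim L^{-s}\eta,\qquad\big||\varphi|_1^2-E\big|\lesssim L^{-2s}\eta^2 .
\]
Let $(\cR'_K,\eta'_K)$ be a second family which satisfies \eqref{atom}. Let $E_K(\cR,\cR')$ be defined as $E_K$, with the quantities belonging to $K'$ taken from the second family. Then
\begin{equation}\label{bilin}
\sum_K|E_K(\cR,\cR')|\lesssim\eta\eta' .
\end{equation}
\end{Lm}
\begin{proof}
Decompose $\varphi^j=\sum_iv_i$ by the spectrum of the Laplacian, with $v_i$ of frequency $i$. Then $|v_i|_1^2=\cR^j(v_i)$, so Lemma \ref{lm:freq} gives $|v_i|_1\lesssim\eta_j2^{-2\theta|i-j|}$. Summation over $i$ gives
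\begin{equation}\label{q1}
|\cQ_k\varphi^j|_1\lesssim\eta_j2^{-\theta|k-j|}.
\end{equation}

Next let $m=j+4l$, so that $\hat\varphi^j=(I-\cP_m)\varphi^j+p(A_m)\cP_m\varphi^j$. Decompose $\cP_m\varphi^j=\sum_{i\le m}v_i$ by the spectrum of $A_m$. Again $|v_i|_1^2=\cR^j(v_i)$. With $i_0=j-l$, this gives
\[
|v_i|_1\lesssim\eta_j2^{-s(j-i)}=\eta_jL^{-s}2^{s(i-i_0)} .
\]
On the spectral interval of $v_i$ we have $p\lesssim\min(1,4^{i_0-i})$. Since $s\le1$, the function $p(A_m)v_i$, which also has frequency $i$, satisfies $|p(A_m)v_i|_1\lesssim\eta_jL^{-s}2^{-s|i-i_0|}$. We apply Lemma \ref{lm:freq} to these functions, and \eqref{q1} to $(I-\cP_m)\varphi^j$. As $2^{-4l\theta}=L^{-s}$, we obtain
\begin{equation}\label{q2}
|\cQ_k\hat\varphi^j|_1\lesssim\eta_jL^{-s}\big(2^{-\theta|k-j+l|}+2^{-\theta|k-j-4l|}\big).
\end{equation}
By Young's inequality for convolutions,
\begin{equation}\label{young}
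\sum_k\Big(\sum_j|\cQ_k\varphi^j|_1\Big)^2\lesssim\eta^2,\qquad\sum_k\Big(\sum_j|\cQ_k\hat\varphi^j|_1\Big)^2\lesssim L^{-2s}\eta^2 .
\end{equation}
The projections $\cQ_k$ are mutually orthogonal and sum to the identity. This proves the first two claims.

By \eqref{akk},
\[
|\varphi|_1^2-E=\sum_{|j-j'|>16l}(\nabla\varphi^j,\nabla\varphi^{j'})+\sum_{|j-j'|\le16l}(\nabla\hat\varphi^j,\nabla\hat\varphi^{j'}).
\]
The second sum is $O(L^{-2s}\eta^2)$ by \eqref{young}. By \eqref{q1}, the terms of the first sum are $O(2^{-\theta|j-j'|/2}\eta_j\eta_{j'})$. So the first sum is $O(2^{-8l\theta}\eta^2)=O(L^{-2s}\eta^2)$.

Finally, \eqref{akk}, \eqref{young} and the Cauchy--Schwarz inequality give $|\sum_KE_K(\cR,\cR')|\lesssim\eta\eta'$. Multiplying each $\cR_K$ by a suitable sign gives \eqref{bilin}.
\end{proof}

\subsection{Error estimators of eigenvalues}
Let $(\lambda_h,u_h)$ be any discrete eigenpair, and put $f=\lambda_hu_h$.

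For CR and ECR we use a conforming companion $Ju_h\in H^1_0(\Om)$, as in \cite{CGS}. Average $u_h$ at the nodes of the quadratic Lagrange space, with zero values on $\partial\Om$. Then add face bubbles to restore the face means, and element bubbles to restore the element means. Thus $\Pi_hJu_h=u_h$. The standard estimate for nodal averaging \cite{KP} and scaling give
\begin{equation}\label{J}
h_K^{-2}\|u_h-Ju_h\|_K^2+\|\nabla(u_h-Ju_h)\|_K^2\lesssim\sum_{e\cap K\ne\emptyset}h_K^{-1}\|[u_h]\|_e^2,
\end{equation}
where $e$ runs over faces, and $[u_h]$ is the trace on boundary faces. Define
\begin{align*}
\cR_K(w)&=(f+\Delta u_h,w-\Pi_hw)_K+(\nabla(u_h-Ju_h),\nabla w)_K,\\
\eta_K^2&=h_K^2\|f+\Delta u_h\|_K^2+\|\nabla(u_h-Ju_h)\|_K^2 .
\end{align*}

For Lagrange elements of any degree, put $Ju_h=u_h$. With the Scott--Zhang interpolation $I_h$ onto the linear element space of $\cT_h$, define
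\begin{align*}
\cR_K(w)&=(f+\Delta u_h,w-I_hw)_K-\tfrac12([\partial_nu_h],w-I_hw)_{\partial K\setminus\partial\Om},\\
\eta_K^2&=h_K^2\|f+\Delta u_h\|_K^2+h_K\|[\partial_nu_h]\|_{\partial K\setminus\partial\Om}^2 .
\end{align*}

In all cases \eqref{atom} holds. Indeed, the interpolations reproduce affine functions locally and are defined by integrals over faces and elements, so the Poincar\'e and trace inequalities apply. Also $\nabla(u_h-Ju_h)$ is a polynomial with mean zero on $K$. Further, for CR and ECR we have $(\Delta u_h,w-\Pi_hw)_K=0$. Hence the discrete equation and \eqref{commute} give, for all the elements,
\begin{equation}\label{res}
\cR(w)=(f,w)-(\nabla Ju_h,\nabla w).
\end{equation}
The recovered gradient and the estimator are
\[
G_h=\nabla(Ju_h+\tilde\varphi),\qquad F_h=F_h^0-E,\qquad F_h^0=|u_h-Ju_h|_1^2+2(f,u_h-Ju_h).
\]

\begin{Th}\label{th:up}
Let $\lambda$ be an eigenvalue of any multiplicity. Let $(\lambda_h,u_h)$ be discrete eigenpairs by the CR element, the ECR element or a Lagrange element, on shape-regular meshes, with $\lambda_h\to\lambda$ as $h\to0$. For small $h$ there is a normalized eigenfunction $u$ of $\lambda$ such that $\eta\lesssim|u-u_h|_1$ and, for every $L=2^l$,
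\[
\|\nabla u-G_h\|\lesssim(L^{-s}+h^s)|u-u_h|_1,\qquad|\lambda-\lambda_h-F_h|\lesssim(L^{-2s}+h^{2s})|u-u_h|_1^2 .
\]
The constants may also depend on $\lambda$.
\end{Th}
\begin{proof}
Let $z\in H^1_0(\Om)$ solve $-\Delta z=f$. By \eqref{res}, $\varphi=z-Ju_h$. Since $f$ is piecewise polynomial, the bubble function technique \cite{Ver} bounds the element residuals and the normal jumps by $|z-u_h|_1$. For CR and ECR, the jumps $[u_h]=[u_h-z]$ have mean zero, so the right side of \eqref{J} is bounded locally by the same error. Hence $\eta\lesssim|z-u_h|_1\lesssim1$.

Let $w\in H^1_0(\Om)$ solve $-\Delta w=\varphi$. By \eqref{atom} and \eqref{reg}, $\|\varphi\|^2=\cR(w)\lesssim h^s\eta\|\varphi\|$. For CR and ECR, $u_h-Ju_h$ has mean zero on each element, so $\|u_h-Ju_h\|\lesssim h\eta$. Therefore
\begin{equation}\label{l2}
\|z-u_h\|\lesssim h^s\eta .
\end{equation}

Expand $u_h=\sum_ic_iu_i$ in the orthonormal eigenfunctions, with eigenvalues $\lambda_i$. Put $t_i=1-\lambda_h/\lambda_i$ and $t=1-\lambda_h/\lambda$. Then
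\[
\sum_ic_i^2=1,\qquad\|z-u_h\|^2=\sum_ic_i^2t_i^2,\qquad\lambda_h-|z|_1^2=\lambda_h\sum_ic_i^2t_i .
\]
For small $h$ and $\lambda_i\ne\lambda$, we have $|t_i|\ge|t|$ and $|t_i|\gtrsim1$. Hence $t^2\le\|z-u_h\|^2$, and $|t_i-t|\lesssim t_i^2$ for all $i$. Since $\lambda-\lambda_h=\lambda_ht+\lambda t^2$, it follows from \eqref{l2} that
\begin{equation}\label{key}
\lambda-\lambda_h=\lambda_h-|z|_1^2+O(h^{2s}\eta^2).
\end{equation}
Next, $|\varphi|_1^2=|z|_1^2-2(f,Ju_h)+|Ju_h|_1^2$. By \eqref{commute}, $(\nabla_hu_h,\nabla Ju_h)=\lambda_h$, so $|Ju_h|_1^2=\lambda_h+|u_h-Ju_h|_1^2$. These two identities give
\begin{equation}\label{exact}
\lambda_h-|z|_1^2=F_h^0-|\varphi|_1^2 .
\end{equation}

Let $z_\lambda$ be the projection of $z$ onto the eigenspace of $\lambda$. Then
\[
|z-z_\lambda|_1^2=\sum_{\lambda_i\ne\lambda}c_i^2\lambda_h^2/\lambda_i\lesssim\|z-u_h\|^2,
\]
and $\|z_\lambda\|=1+O(h^s\eta)$. Thus $u=z_\lambda/\|z_\lambda\|$ satisfies $|u-z|_1\lesssim h^s\eta$. For small $h$ this implies $\eta\lesssim|u-u_h|_1$. The two estimates now follow from \eqref{key}, \eqref{exact}, Lemma \ref{lm:local} and $\nabla u-G_h=\nabla(u-z)+\nabla(\varphi-\tilde\varphi)$.
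\end{proof}

It remains to check that this construction belongs to the classes to which the lower bounds apply.

\begin{Th}\label{th:sharp}
On rectangles, let $\cS_m$ be the uniform mesh with pattern $0$ and squares of side $2^{-m}$, and choose the faces in $I_h$ by a fixed local rule. For CR, ECR and $P_1$, the above $G_h$ and $F_h$ are then $CL$-local with a constant $\Lambda$ independent of $L$. Consequently, the orders $L^{-1}$ and $L^{-2}$ in Theorems \ref{th:rec} and \ref{th:est} cannot be improved, and neither can those in Theorem \ref{th:up} for $s=1$.
\end{Th}
\begin{proof}
Let $\Phi_Q$ be the sum of the contributions of the elements $K\subset Q$ to $F_h^0-E$. Properties (i) and (ii) hold by construction, with the range $CL$. The functionals $\cR_K$ are defined for arbitrary data $\xi=(\nabla_hv_h,f)$ and are linear in $\xi$. Here we use that the jumps of $v_h$ have mean zero, so they are determined by the jumps of $\nabla_hv_h$. By \eqref{J}, $\eta_K\lesssim h^2|\xi|_\omega$, where $\omega$ consists of a fixed number of layers around $K$.

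Given an array $B$, discard all $\cR_K$ which do not influence $B$. The remaining $O(L^2)$ functionals have $\eta\lesssim Lh^2|\xi|_{B^+}$. The bound $|\tilde\varphi|_1\lesssim\eta$ from Lemma \ref{lm:local} gives the inequality of Definition \ref{def:rec}. Property (iii) follows from \eqref{J}, \eqref{bilin} and
\[
E_K(\cR,\cR)-E_K(\cR',\cR')=E_K(\cR-\cR',\cR)+E_K(\cR',\cR-\cR').
\]
By (i), these bounds may be verified on the unit square, so $\Lambda$ does not depend on the rectangle. Since rectangles are convex, Theorem \ref{th:up} applies with $s=1$.
\end{proof}

\section{Postprocessing algorithm}

By Theorem \ref{th:est}, asymptotic exactness on general meshes requires $L\to\infty$. Evaluating every $E_K$ then costs more than a fixed multiple of $\#\cT_h$. This is avoided by importance sampling. Given $0<\varepsilon<1$, proceed as follows.
\begin{enumerate}
\item In one pass through the mesh, compute $F_h^0$, all $\eta_K$ and $\eta$. File each element under its level $j$ and the dyadic cube of side $2^{-j}$ which contains its centroid.
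\item Let $L\ge2$ be the least power of $2$ with $L^{-2s}\le\varepsilon$, and let $M=\lceil\varepsilon^{-2}\rceil$. Draw $K_1,\dots,K_M$ independently, with the probabilities $\eta_K^2/\eta^2$.
\item Compute $E_{K_1},\dots,E_{K_M}$ and return
\[
\lambda_h^*=\lambda_h+F_h^0-\frac{\eta^2}M\sum_{i=1}^M\frac{E_{K_i}}{\eta_{K_i}^2}.
\]
\end{enumerate}
If $\eta=0$, the sum is omitted. Arithmetic operations and table look-ups are counted at unit cost.

\begin{Th}\label{th:alg}
Under the assumptions of Theorem \ref{th:up},
\[
\big(\mathbb E|\lambda-\lambda_h^*|^2\big)^{1/2}\lesssim(\varepsilon+h^{2s})|u-u_h|_1^2 .
\]
The algorithm needs $O(\#\cT_h)+O(\varepsilon^{-c})$ operations, where $c$ depends only on $d$ and $s$, and the constants are independent of the mesh and of $\varepsilon$.
\end{Th}
\begin{proof}
If $\eta_K=0$, then $E_K=0$. For the other elements put $t_K=E_K/\eta_K^2$. Apply \eqref{bilin} to the families $(t_K\cR_K,|t_K|\eta_K)$ and $(\cR_K,\eta_K)$. This gives
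\[
\sum_K\frac{E_K^2}{\eta_K^2}\lesssim\Big(\sum_K\frac{E_K^2}{\eta_K^2}\Big)^{1/2}\eta,\qquad\text{that is,}\qquad\sum_K\frac{E_K^2}{\eta_K^2}\lesssim\eta^2 .
\]
Each sample $\eta^2E_{K_i}/\eta_{K_i}^2$ therefore has expectation $E$ and second moment $O(\eta^4)$, uniformly in $L$. So $\lambda_h^*$ has expectation $\lambda_h+F_h$ and variance $O(\eta^4/M)$. Theorem \ref{th:up} now gives the error bound.

Step 1 costs $O(\#\cT_h)$. So does the set-up of an alias table, after which each sample is drawn in $O(1)$ operations. By shape regularity, each cube holds $O(1)$ elements of its level. Hence the $O(L^{17d})$ elements $K'$ which enter $E_K$ are found by $O(L^{17d})$ look-ups. Each $\tilde\varphi_{K'}$ needs $L^5$ sparse matrix-vector products on $O(L^{5d})$ nodes. Each $a_{KK'}$ consists of integrals of polynomials over $O(L^{5d})$ intersections of simplices. Thus one sample costs a fixed power of $L$.
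\end{proof}

\begin{remark}
With $\varepsilon=(\#\cT_h)^{-1/c}$, the total cost is $O(\#\cT_h)$. Relative to $|u-u_h|_1^2$, the root mean square error of $\lambda_h^*$ then tends to zero at an algebraic rate in $h$, on every shape-regular family of meshes and for every eigenfunction. Asymptotic exactness is thus available in linear complexity without any structure of the mesh, although no stable local formula of fixed range achieves it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSU} I. Babu\v ska, T. Strouboulis and C. S. Upadhyay. A model study of the quality of a posteriori error estimators for linear elliptic problems. Error estimation in the interior of patchwise uniform grids of triangles. \emph{Comput. Methods Appl. Mech. Engrg.}, 114:307--378, 1994.

\bibitem{BX1} R. E. Bank and J. Xu. Asymptotically exact a posteriori error estimators, Part I: Grids with superconvergence. \emph{SIAM J. Numer. Anal.}, 41:2294--2312, 2003.

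\bibitem{BX2} R. E. Bank and J. Xu. Asymptotically exact a posteriori error estimators, Part II: General unstructured grids. \emph{SIAM J. Numer. Anal.}, 41:2313--2332, 2003.

\bibitem{Bau} R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Related Fields}, 157:817--845, 2013.

\bibitem{Bey} J. Bey. Simplicial grid refinement: on Freudenthal's algorithm and the optimal number of congruence classes. \emph{Numer. Math.}, 85:1--29, 2000.

\bibitem{Br} J. H. Brandts. Superconvergence and a posteriori error estimation for triangular mixed finite elements. \emph{Numer. Math.}, 68:311--324, 1994.

\bibitem{CGS} C. Carstensen, D. Gallistl and M. Schedensack. Adaptive nonconforming Crouzeix--Raviart FEM for eigenvalue problems. \emph{Math. Comp.}, 84:1061--1087, 2015.

\bibitem{DMR} R. Dur\'an, M. A. Muschietti and R. Rodr\'iguez. On the asymptotic exactness of error estimators for linear triangular finite elements. \emph{Numer. Math.}, 59:107--127, 1991.

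\bibitem{Gr} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{HSWW} W. Hoffmann, A. H. Schatz, L. B. Wahlbin and G. Wittum. Asymptotically exact a posteriori estimators for the pointwise gradient error on each element in irregular meshes. Part 1. \emph{Math. Comp.}, 70:897--909, 2001.

\bibitem{HHL} J. Hu, Y. Huang and Q. Lin. Lower bounds for eigenvalues of elliptic operators: by nonconforming finite element methods. \emph{J. Sci. Comput.}, 61:196--221, 2014.

\bibitem{HM1} J. Hu and L. Ma. High accuracy methods for eigenvalues of elliptic operators by nonconforming elements. arXiv:1802.01896, 2018.

\bibitem{HM2} J. Hu and L. Ma. Asymptotic expansions of eigenvalues by both the Crouzeix--Raviart and enriched Crouzeix--Raviart elements. arXiv:1902.09524, 2019.

\bibitem{HM3} J. Hu and L. Ma. Asymptotically exact a posteriori error estimates of eigenvalues by the Crouzeix--Raviart element and enriched Crouzeix--Raviart element. arXiv:1905.08243, 2019.

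\bibitem{HRM} J. Hu and R. Ma. The enriched Crouzeix--Raviart elements are equivalent to the Raviart--Thomas elements. \emph{J. Sci. Comput.}, 63:410--425, 2015.

\bibitem{Jaf} S. Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:461--476, 1990.

\bibitem{JK} D. Jerison and C. E. Kenig. The inhomogeneous Dirichlet problem in Lipschitz domains. \emph{J. Funct. Anal.}, 130:161--219, 1995.

\bibitem{KP} O. A. Karakashian and F. Pascal. A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems. \emph{SIAM J. Numer. Anal.}, 41:2374--2399, 2003.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Li18} Y. Li. Global superconvergence of the lowest-order mixed finite element on mildly structured meshes. \emph{SIAM J. Numer. Anal.}, 56:792--815, 2018.

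\bibitem{Li26} Y. Li. Locally computable error estimators for conforming approximations of interface problems cannot be robust. arXiv:2609.27817, 2026.

\bibitem{Mar} L. D. Marini. An inexpensive method for the evaluation of the solution of the lowest order Raviart--Thomas mixed method. \emph{SIAM J. Numer. Anal.}, 22:493--496, 1985.

\bibitem{NZZ} A. Naga, Z. Zhang and A. Zhou. Enhancing eigenvalue approximation by gradient recovery. \emph{SIAM J. Sci. Comput.}, 28:1289--1300, 2006.

\bibitem{SZ} L. R. Scott and S. Zhang. Finite element interpolation of nonsmooth functions satisfying boundary conditions. \emph{Math. Comp.}, 54:483--493, 1990.

\bibitem{Ver} R. Verf\"urth. \emph{A Posteriori Error Estimation Techniques for Finite Element Methods}. Oxford University Press, 2013.

\bibitem{WZ} H. Wu and Z. Zhang. Can we have superconvergent gradient recovery under adaptive meshes? \emph{SIAM J. Numer. Anal.}, 45:1701--1722, 2007.

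\bibitem{ZZ} O. C. Zienkiewicz and J. Z. Zhu. The superconvergent patch recovery and a posteriori error estimates. Part 1: The recovery technique. \emph{Internat. J. Numer. Methods Engrg.}, 33:1331--1364, 1992.

\end{thebibliography}

\end{document}
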